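\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Gaussian Source Broadcast to within a Constant Gap\\ for Any Number of Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a Gaussian source is broadcast to $K$ receivers with $b\neq1$ channel uses per sample, the known inner and outer bounds on the distortion region differ by a factor that grows with $K$. This paper characterizes the region to within a factor that depends neither on $K$ nor on the signal-to-noise ratios. For bandwidth expansion, a new converse shows that an explicit layered scheme is within a universal number of nats per channel use of optimal, and the worst-case loss relative to the point-to-point limits is shown to be of exact order $K^b$. For bandwidth compression, all receivers can be within a factor of four of their point-to-point limits at once.
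\end{abstract}

\section{Introduction}
Consider sending a Gaussian source $S\sim\cN(0,I_m)$ over the $K$-receiver Gaussian broadcast channel
\begin{equation}
Y^{(k)}=X+\sqrt{N_k}\,Z^{(k)},\qquad k=1,\ldots,K,
\end{equation}
where $X\in\R^n$ is a function of $S$ with $\E|X|^2\le n$, the noise $Z^{(k)}\sim\cN(0,I_n)$ is independent of $S$, and $N_1>\cdots>N_K>0$. Fix a \emph{bandwidth ratio} $b>0$. The \emph{distortion region} $\cD$ consists of all $(D_1,\ldots,D_K)$ such that, for every $\epsilon>0$, some code with $n\le bm$ gives each receiver $k$ a mean squared error of at most $D_k+\epsilon$ per sample. If receiver $k$ were alone, its optimal distortion would be
\begin{equation}
D_k^*:=\left(\frac{N_k}{1+N_k}\right)^b .
\end{equation}

For $b=1$, uncoded transmission attains every $D_k^*$ at once \cite{Gob}. For $b\ne1$, finding $\cD$ is a long-standing problem. Hybrid digital-analog schemes were developed in \cite{SVZ,MP,RFZ,PPR}, mostly for two receivers. An outer bound for two receivers was proved in \cite{RFZ}; see \cite{YLL2} for generalizations. The best approximation for general $K$ that we know of is due to Tian, Diggavi and Shamai \cite{TDS}. Source-channel separation achieves the vectors $1\ge D_1\ge\cdots\ge D_K$ with
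\begin{equation}
\sum_{k=1}^K(N_k-N_{k+1})D_k^{-1/b}\le1+N_1,\qquad N_{K+1}:=0,
\label{eq:sep}
\end{equation}
and they proved an outer bound which shows that this is optimal to within a \emph{factor of $K$}. For $b<1$ their outer bound reduces to $D_k\ge D_k^*$ \cite{YLL1}. We ask whether $\cD$ can be determined to within a factor that does not depend on $K$. The question also covers a single receiver of unknown quality, which amounts to an unlimited number of receivers \cite{MP,TK}.

Our starting point is the work of Yoo, Liu, Shamai and Tian \cite{YLST} on the expected capacity of slow-fading channels. They wrote the rates of a layered code as integrals of Tse's \emph{marginal utility functions} \cite{Tse}, and found that the losses of successive layers need not add up: for any probability vector $(p_k)$, receiver $k$ need only lose a factor $1/p_k$ \cite[Lemma~2]{YLST}. One way to read this is that leaving power $N_k/p_k$ undecoded at receiver $k$ costs that receiver a rate of order $\log(1/p_k)$, but costs the stronger receivers only order $p_k$. We shall apply the same accounting to an \emph{arbitrary} source-channel code. The resulting region is the following.

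\begin{defi}\label{def:lay}
Let $b\ge1$. A \emph{layering} consists of numbers $1=\beta_0\ge\beta_1\ge\cdots\ge\beta_K>\beta_{K+1}=0$ and $d_0=1,d_1,\ldots,d_K,d_{K+1}=0$ such that, for $k=1,\ldots,K$,
\begin{equation}
\frac{d_k}{\beta_k}\le\frac{d_{k-1}}{\beta_{k-1}}
\quad\mbox{and}\quad d_k\ge e^{-bR_k},\quad\mbox{where}\quad
R_k:=\sum_{l=1}^k\int_{\beta_l}^{\beta_{l-1}}\frac{dz}{N_l+z}.
\label{eq:lay}
\end{equation}
Its distortions are
\begin{equation}
\hat D_k:=d_k-\frac{1}{\beta_k+N_k}\left(\sum_{l=k+1}^{K+1}\sqrt{(d_{l-1}-d_l)(\beta_{l-1}-\beta_l)}\right)^2.
\label{eq:Dhat}
\end{equation}
Let $\cD_{in}$ be the set of all $(D_1,\ldots,D_K)$ for which some layering has $\hat D_k\le D_k$ for every $k$.
\end{defi}

\begin{theorem}\label{thm:region}
The following hold for every $K$ and all noise levels.

1) If $b\ge1$, then $\cD_{in}\subseteq\cD$ and $e^{23b}\,\cD\subseteq\cD_{in}$.

2) If $b\le1$, then $2^{1+b}(D_1^*,\ldots,D_K^*)\in\cD$, while every point of $\cD$ has $D_k\ge D_k^*$ for all $k$.
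\end{theorem}

In the spirit of \cite{YLST}, we also measure the price of serving all receivers with one code by the \emph{worst-case distortion loss}
\begin{equation}
M(K,b):=\sup_{N_1>\cdots>N_K>0}\ \inf\{\lambda:\lambda(D_1^*,\ldots,D_K^*)\in\cD\}.
\end{equation}
We have $M(K,1)=1$, and Theorem~\ref{thm:region} gives $M(K,b)\le4$ for $b<1$. Bandwidth expansion behaves differently.

\begin{theorem}\label{thm:loss}
For every $b>1$ there is $c_b>0$ such that, for all $K$,
\begin{equation}
c_bK^b\le M(K,b)\le K^b .
\end{equation}
The lower bound holds already for $N_k=2^{-k}$.
\end{theorem}

Two consequences are worth stating.
\begin{itemize}
\item Suppose that one code must serve every signal-to-noise ratio in $[1,\Gamma]$. Under bandwidth compression it can stay within a factor of four of the Shannon limit throughout, however large $\Gamma$ is. Under bandwidth expansion the smallest possible factor has exact order $(\log\Gamma)^b$, even with unlimited block length. (Take $K\approx\log_2\Gamma$ dyadic noise levels; rounding to such a level costs at most $2^b$.)
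\item For $b>1$, \emph{both} bounds of \cite{TDS} have to be replaced. As shown in Sec.~\ref{sec:regimes}, separation can be off by a factor of order $K$, and so can the outer bound.
\end{itemize}

These results are approximations, and the exact region remains unknown. The factor $e^{23b}$ corresponds to $11.5$ nats per channel use. We have not optimized it, and for small $K$ the factor of \cite{TDS} is numerically better.

Sec.~\ref{sec:exp} treats bandwidth expansion. Its main tool is a version of Stam's inequality with side information, in which the side information is measured by the nuclear norm of a Jacobian. Sec.~\ref{sec:comp} treats bandwidth compression, and Sec.~\ref{sec:con} lists some open questions. Two lemmas are proved in the appendices.

\emph{Note}: Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|_*$ is the nuclear norm (the sum of the singular values). Our constructions use shared and private randomness. This does not enlarge $\cD$, because the average power and distortions of a random code are a convex combination of those of finitely many deterministic codes, which can be concatenated. An arbitrarily small excess of power or bandwidth is removed by adding idle channel uses and leaving a small fraction of the samples undescribed.

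\section{Proof of the Main Results for Bandwidth Expansion}\label{sec:exp}
\subsection{Layering an Arbitrary Code via Fisher Information}
Let $b\ge1$ and fix a code. Padding $X$ with zeros if necessary, we may assume that $m\le n\le bm$. We examine the code at \emph{all} noise levels. Let $(B_N)_{N\ge0}$ be a standard Brownian motion in $\R^n$ independent of $S$, and let $Y_N:=X+B_N$ have density $f_N$. Put
\[
\rho_N:=-\nabla\log f_N(Y_N),\qquad g_N(y):=\E[S|Y_N=y],
\]
and define
\begin{align}
D(N)&:=\frac1m\E|S-g_N(Y_N)|^2, & F(N)&:=\frac1n\E|\rho_N|^2,\\
P(N)&:=\frac{1}{2\pi e}e^{2h(Y_N)/n}, & w(N)&:=\frac{\E\|\nabla g_N(Y_N)\|_*}{\sqrt{mn}}.
\end{align}
The distortion $D$ is nondecreasing, and $D(N)\ge(N/(1+N))^b$. We use the following standard properties of the entropy power $P$ and the Fisher information $F$ \cite{DCT,GWSV}:
\begin{equation}
(\log P)'=F,\qquad P(N)\le1+N,\qquad \nu(N):=1/F(N)\ge N,
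\label{eq:std}
\end{equation}
and $\nu$ is continuous and strictly increasing.

For a superposition code, $\nu(N)$ is the noise level plus the power still undecoded at that level. We shall use $\nu$ to assign layers to any code; a power split is obtained in a related way in the broadcast-channel converse of \cite{GWSV}. A source-channel code may also convey information that is not decoded. We measure it by the \emph{analog gain}
\begin{equation}
G(N):=w(N)+\sqrt{D(N)F(N)}.
\end{equation}
The first lemma, proved in Appendix~\ref{app:gain}, says that a large gain costs distortion, and so does a fall in the gain.

\begin{lemma}\label{lem:gain}
For $0<N'\le N$,
\begin{align}
G(N)&\le2\sqrt{D(N)/N},\label{eq:G1}\\
G(N)&\le G(N')+2\sqrt{(D(N)-D(N'))F(N')}.\label{eq:G2}
\end{align}
\end{lemma}

The second lemma is proved in Appendix~\ref{app:stam}. Up to the additive constant, it reduces to Stam's inequality $PF\ge1$ when $g$ is constant.

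\begin{lemma}\label{lem:stam}
Let $m\le n$. Let $Y\in\R^n$ have a smooth positive density $f$, finite second moment, entropy power $P$, and $F:=\frac1n\E|\nabla\log f(Y)|^2<\infty$. Let $g:\R^n\to\R^m$ be smooth, with $\E|g(Y)|^2<\infty$ and $w:=\E\|\nabla g(Y)\|_*/\sqrt{mn}<\infty$. Let $U:=g(Y)+\sqrt\delta\,Z'$, where $Z'\sim\cN(0,I_m)$ is independent of $Y$, $\delta>0$, and $\delta\ge1000w^2/F$. Then
\begin{equation}
I(Y;U)\le\frac n2\left[\log(PF)+7\right].
\label{eq:stam}
\end{equation}
\end{lemma}

\begin{prop}[Lower bound on the analog gain]\label{prop:gain}
For every $N>0$,
\begin{equation}
F(N)^{1-b}P(N)^{-b}\le1001\,e^{7b}\,G(N)^2.
\label{eq:G3}
\end{equation}
\end{prop}

\begin{proof}
We omit the argument $N$. Apply Lemma~\ref{lem:stam} to $Y_N$ and $g_N$ with $\delta=1000G^2/F$. Then
\[
\frac1m\E|S-U|^2=D+\delta\le1001\,G^2/F .
\]
The rate-distortion bound and the data-processing inequality give
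\[
\frac m2\log\frac{F}{1001\,G^2}\le I(S;U)\le I(Y_N;U)\le\frac n2[\log(PF)+7].
\]
The last expression is nonnegative, so we may replace $n$ by $bm$. Rearranging gives \eqref{eq:G3}.
\end{proof}

\subsection{Two Regimes of Receiver Spacing}\label{sec:regimes}
Before proving the theorems, we show that for $b>1$ neither of the bounds in \cite{TDS} could give Theorem~\ref{thm:region}. Nothing in this subsection is used later.

First let the receivers be \emph{widely spaced}: $N_k=\epsilon^k$ with $K$ fixed and $\epsilon\to0$. By \eqref{eq:sep}, separation achieves $\lambda(D_1^*,\ldots,D_K^*)$ only if $\lambda\ge K^b-o(1)$. Now take $\beta_k=KN_k$ and $d_k=e^{-bR_k}$. Then $e^{-R_k}=(1+o(1))(1+1/K)^k\beta_k$, so \eqref{eq:lay} holds for small $\epsilon$. Keeping only the term $l=k+1$ in \eqref{eq:Dhat} gives
\[
\hat D_k\le\left(\frac1{K+1}+o(1)\right)d_k\le\left(e^bK^{b-1}+o(1)\right)D_k^* .
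\]
Thus separation is off by a factor of order $K$.

Next let the receivers be \emph{closely spaced}: $N_k=2^{-k}$. The outer bound \cite[Theorem~2]{TDS} requires, for all $\tau_1\ge\cdots\ge\tau_K=0$, that
\begin{equation}
\sum_{k=1}^K(N_k-N_{k+1})T_k^{1/b}\le1+N_1,
\label{eq:TDS}
\end{equation}
where, with $D_{K+1}:=0$,
\[
T_k:=\frac{1+\tau_k}{D_k+\tau_k}V_{k-1},\qquad V_k:=\prod_{j=1}^k\frac{D_{j+1}+\tau_j}{D_j+\tau_j}.
\]
Since $(D_k-D_{k+1})T_k\le(V_{k-1}-V_k)+(D_k-D_{k+1})$, we have $\sum_k(D_k-D_{k+1})T_k\le2$. Take $D_k=\min(1,\lambda D_k^*)$. The indices with $D_k=1$ have $T_k=1$ and contribute at most $N_1$ to \eqref{eq:TDS}. The others have $D_{k+1}\le\frac35D_k$ and $N_k\le\frac32(D_k/\lambda)^{1/b}$. By H\"older's inequality they contribute at most $\frac32K^{1-1/b}(5/\lambda)^{1/b}$. Hence \eqref{eq:TDS} permits $\lambda=5(3/2)^bK^{b-1}$, whereas Theorem~\ref{thm:loss} requires $\lambda\ge c_bK^b$.

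\subsection{Distortion Region}
We prove the two inclusions in part 1) of Theorem~\ref{thm:region} separately. Both proofs use the following form of \eqref{eq:Dhat}:
\begin{equation}
\hat D_k=\min_{a\ge0}\left\{a^2N_k+\sum_{l=k+1}^{K+1}\left(\sqrt{d_{l-1}-d_l}-a\sqrt{\beta_{l-1}-\beta_l}\right)^2\right\}.
\label{eq:Dmin}
\end{equation}

\begin{prop}[Distortion region, converse part]\label{prop:conv}
For $b\ge1$ we have $e^{23b}\,\cD\subseteq\cD_{in}$.
\end{prop}

\begin{proof}
Every layering has $\beta_k\ge d_k\ge D_k^*$, so the layerings form a compact set. It therefore suffices to find, for each code, a layering with $\hat D_k\le e^{23b}D(N_k)$ for all $k$. When $N_k\ge1$, any layering satisfies $\hat D_k\le1\le2^bD(N_k)$. We may thus assume that $N_K<1$.

\emph{Construction.} Let $z_j:=4^{-j}$, $t_0:=1$, and
\[
t_j:=\min\{N\ge N_K:\nu(N)\ge z_j\},\qquad j\ge1.
\]
The sequence $(t_j)_{j\ge0}$ is nonincreasing and eventually equals $N_K$. Moreover,
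\begin{equation}
F(N)\le1/z_{j+1}\quad\mbox{for }N\ge t_{j+1},
\label{eq:Fj}
\end{equation}
and $\nu(t_j)=z_j$ whenever $j\ge1$ and $t_j>N_K$. Put $\kappa^2:=1001(8e^8)^b$, and define the nonincreasing sequence
\begin{equation}
A_j:=\min\Big\{1,\ \kappa\inf_{t_{j+1}\le N\le1}G(N)\Big\},\qquad j\ge0.
\end{equation}
In this notation \eqref{eq:G3} reads
\begin{equation}
\kappa^2G(N)^2\ge(8e)^bF(N)^{1-b}P(N)^{-b}.
\label{eq:G4}
\end{equation}
On $[t_1,1]$ we have $F\le4$ and $P\le2$, so $A_0=1$.

Let $j(k)$ be the smallest $j\ge0$ with $N_k\ge t_{j+1}$, and let $i(k)$ be the smallest $i$ with $A_i=A_{j(k)}$. Both are nondecreasing in $k$. Set
\begin{equation}
\beta_k:=z_{i(k)},\qquad d_k:=z_{i(k)}A_{i(k)}^2 .
\end{equation}
Then $\beta_k$ and $d_k/\beta_k$ are nonincreasing and at most $1$.

\emph{Rates.} We check that $d_k\ge e^{-bR_k}$. This is clear if $i(k)=0$, so let $i:=i(k)\ge1$. Since $A_i<A_{i-1}\le1$, we have $t_i>t_{i+1}\ge N_K$, and hence
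\begin{equation}
\nu(t_i)=z_i,\qquad A_i=\kappa\inf_{t_{i+1}\le N\le t_i}G(N).
\label{eq:rec}
\end{equation}
The same applies to every $l\le k$ with $i(l)\ge1$. For such $l$ we have $N_l\le t_{j(l)}\le t_{i(l)}=\nu^{-1}(\beta_l)$, while the indices with $i(l)=0$ contribute nothing to $R_k$. Thus each marginal utility function in \eqref{eq:lay} dominates $1/(\nu^{-1}(z)+z)$ on its interval, and
\[
R_k\ge\int_{z_i}^1\frac{dz}{\nu^{-1}(z)+z}\ge\log\frac1{z_i}-\int_{z_i}^1\frac{\nu^{-1}(z)}{z^2}\,dz .
\]
The last integral is the total cost of the earlier layers. Integrating by parts and using \eqref{eq:std},
\[
\int_{z_i}^1\frac{\nu^{-1}(z)}{z^2}\,dz=\frac{t_i}{z_i}-\nu^{-1}(1)+\int_{t_i}^{\nu^{-1}(1)}F(N)\,dN\le1+\log\frac{2}{P(t_i)} .
\]
Therefore $P(t_i)/z_i\le2e\cdot e^{R_k}$. For $N\in[t_{i+1},t_i]$ we have $1/z_i\le F(N)\le4/z_i$ and $P(N)\le P(t_i)$, so $F(N)P(N)\le8e\cdot e^{R_k}$. By \eqref{eq:G4}, $\kappa^2G(N)^2\ge e^{-bR_k}/z_i$ on this interval. Together with \eqref{eq:rec}, this gives $d_k\ge e^{-bR_k}$.

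\emph{Distortions.} Fix $k$ with $N_k<1$, and write $j:=j(k)$. Define $L_r\ge0$ by
\[
L_r^2:=\frac{z_rA_r^2-z_{r+1}A_{r+1}^2}{z_r-z_{r+1}}=A_r^2+\frac{A_r^2-A_{r+1}^2}{3}.
\]
Then $0\le L_r-A_r\le A_r-A_{r+1}$. Hence $L_r=A_j$ for $i(k)\le r<j$, and $|L_r-A_j|\le A_j-A_{r+1}$ for $r\ge j$.

The points $(\beta_l,d_l)$, $k\le l\le K$, lie in order on the sequence $(z_r,z_rA_r^2)_{r\ge i(k)}$, which tends to $(0,0)$. By the Cauchy--Schwarz inequality, inserting the other points of this sequence can only decrease the sum in \eqref{eq:Dhat}. Taking $a=A_j$ in the corresponding refinement of \eqref{eq:Dmin} gives
\begin{equation}
\hat D_k\le A_j^2N_k+\frac34\sum_{r\ge j}z_r(A_j-A_{r+1})^2 .
\label{eq:two}
\end{equation}
Since $N_k\in[t_{j+1},1]$, \eqref{eq:G1} bounds the first term by $4\kappa^2D(N_k)$.

For the second term, let $\Delta_s:=D(t_{s+1})-D(t_{s+2})$. Apply \eqref{eq:G2} with $N=t_{s+1}$ and $N'\in[t_{s+2},t_{s+1}]$, and use \eqref{eq:Fj}. This yields
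\[
A_s-A_{s+1}\le2\kappa\sqrt{\Delta_s/z_{s+2}}=8\kappa\sqrt{\Delta_s/z_s},
\]
and therefore
\[
\sqrt{z_r}\,(A_j-A_{r+1})\le8\kappa\sum_{s=j}^r2^{-(r-s)}\sqrt{\Delta_s}.
\]
By Young's convolution inequality,
\[
\sum_{r\ge j}z_r(A_j-A_{r+1})^2\le256\kappa^2\sum_{s\ge j}\Delta_s\le256\kappa^2D(t_{j+1})\le256\kappa^2D(N_k).
\]
Substituting into \eqref{eq:two} gives $\hat D_k\le196\kappa^2D(N_k)$. Finally, $\log(196\kappa^2)<12.2+10.1b<23b$.
\end{proof}

For the forward part we superimpose quantization codewords on the channel without further coding. This is a form of hybrid coding \cite{LT,MLK,YLL2}, and we analyze it as in \cite{SCP}. We need the soft-covering lemma \cite{Cuf}: if a uniformly chosen word of an i.i.d.\ random codebook is sent through a memoryless channel, and the rate exceeds the mutual information, then the expected total variation distance between the output law and the i.i.d.\ output law tends to zero.

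\begin{prop}[Distortion region, forward part]\label{prop:fwd}
For $b\ge1$ we have $\cD_{in}\subseteq\cD$.
\end{prop}

\begin{proof}
Fix a layering and $\eta>0$. Put $\sigma_l:=d_{l-1}-d_l$ and $x_l:=\beta_{l-1}-\beta_l$ for $l\le K+1$. For $l\le K$, put
\[
r_l:=\frac12\log\frac{d_{l-1}}{d_l},\qquad c_l:=\frac12\log\frac{\beta_{l-1}+N_l}{\beta_l+N_l}.
\]
By \eqref{eq:lay},
\begin{equation}
r_l\ge c_l,\qquad\sum_{l=1}^k(r_l-c_l)\le(b-1)\sum_{l=1}^kc_l .
\label{eq:budget}
\end{equation}

\emph{Codebook generation.} For each $l\le K$, draw independent $\cN(0,I_m)$ codewords indexed by pairs. The first index has rate $(c_l-\eta)^+$ and the second has rate $r_l-c_l+2\eta$. Let $W_l=(W_l',W_l'')$ be independent uniform pairs, and let $Q_l$ be the codeword that $W_l$ selects. Let $Q_{K+1}\sim\cN(0,I_m)$ be independent of all these. Define
\[
\tilde S:=\sum_{l=1}^{K+1}\sqrt{\sigma_l}\,Q_l,\qquad X_a:=\sum_{l=1}^{K+1}\sqrt{x_l}\,Q_l .
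\]

\emph{Encoding.} Codebook $l$ has rate above $r_l$. By soft covering, given the codebook, the law of $\sqrt{\sigma_l}Q_l$ plus independent $\cN(0,d_lI_m)$ noise approaches $\cN(0,d_{l-1}I_m)$ in expected total variation. Applying this for $l=K,\ldots,1$ shows that the law of $\tilde S$ given the codebooks approaches $\cN(0,I_m)$. We can therefore couple $S$ and $\tilde S$, for each choice of codebooks, so that overall $\Pr(S\ne\tilde S)\to0$. The encoder draws $(W_1,\ldots,W_K,Q_{K+1})$ from its conditional law given $S$ under this coupling. These variables retain the joint law with the codebooks described above.

The first $m$ channel uses carry $X_a$, which has unit average power. The others carry the string $W_1''W_2''\cdots W_K''$. A superposition code on $\lfloor(b-1)m\rfloor$ uses with layer powers $x_l$ delivers to receiver $k$ a prefix of any rate below $(b-1)\sum_{l\le k}c_l$ per source sample. By \eqref{eq:budget}, this falls short of $W_1''\cdots W_k''$ by a rate of at most $O(\eta)$. We cover the shortfall by sending the beginning of the string to all receivers in $O(\eta)m$ further uses.

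\emph{Decoding.} Receiver $k$ first recovers $W_1'',\ldots,W_k''$. It then decodes $W_1',\ldots,W_k'$ in turn from its observation $Y_a$ of $X_a$. At step $l$ it faces a Gaussian random codebook of rate $(c_l-\eta)^+$ and power $x_l$. The noise, averaged over the later codebooks, is independent and white Gaussian with variance $\beta_l+N_k\le\beta_l+N_l$. So the error probability tends to zero. The receiver forms
\[
\sum_{l\le k}\sqrt{\sigma_l}\,Q_l+a\Big(Y_a-\sum_{l\le k}\sqrt{x_l}\,Q_l\Big),
\]
with $a$ optimal in \eqref{eq:Dmin}, and projects it onto the ball of radius $2\sqrt m$.

\emph{Performance analysis.} With the correct codewords, the displayed vector estimates $\tilde S$ with mean squared error $m\hat D_k$. The projection cannot increase the error when $S=\tilde S$ and $|S|\le2\sqrt m$. The error is always at most $(|S|+2\sqrt m)^2$, so events of vanishing probability contribute $o(m)$. Letting $m\to\infty$ and then $\eta\to0$ proves the claim.
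\end{proof}

Propositions~\ref{prop:conv} and \ref{prop:fwd} together prove part 1) of Theorem~\ref{thm:region}.

\subsection{Worst-Case Distortion Loss}
The upper bound in Theorem~\ref{thm:loss} is the uniform case of \cite[Lemma~2]{YLST}, translated to distortions. It can also be checked directly. For $D_k=\min(1,K^bD_k^*)$ we have $(N_k-N_{k+1})(D_k^{-1/b}-1)\le1/K$, and summing over $k$ gives \eqref{eq:sep}. It remains to prove the lower bound.

\begin{prop}[Worst-case distortion loss, lower bound]\label{prop:loss}
Let $b>1$ and $N_k=2^{-k}$. If $\lambda(D_1^*,\ldots,D_K^*)\in\cD$, then $\lambda\ge c_bK^b$, where $c_b>0$ depends only on $b$.
\end{prop}

\begin{proof}
Put $N_0:=1$. Since $\lambda\ge1$ and $D_l^*<N_l^b$, some code has $D(N_l)\le\lambda N_l^b$ for $0\le l\le K$. Write $P_l:=P(N_l)\in(0,2]$ and $p_l:=N_lF(N_l)\le1$. By \eqref{eq:std}, $\log(P_l/P_{l+1})\ge p_l/2$, and hence
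\[
p_l\le3(1-P_{l+1}/P_l).
\]
Let $k$ minimize $P_k+4k/K$ over $0\le k\le K$. Comparing with the index $0$ gives $k<K/2$. Comparing with $l\ge k$ gives $P_k-P_l\le4(l-k)/K$. With $q:=1/(KP_k)\ge1/(2K)$, we obtain
\begin{equation}
p_l\le3(1-P_{l+1}/P_k)\le12(l+1-k)q,\qquad k\le l<K.
\label{eq:pl}
\end{equation}

Let $\gamma:=2^{-(b-1)/2}<1$. Apply \eqref{eq:G2} along $N_k,\ldots,N_{K-1}$, and then \eqref{eq:G1} at $N_{K-1}$:
\begin{align*}
G(N_k)&\le2\sum_{l=k}^{K-2}\sqrt{\lambda N_l^bF(N_{l+1})}+2\sqrt{\lambda N_{K-1}^{b-1}}\\
&\le2\sqrt{\lambda qN_k^{b-1}}\left(\sum_{r\ge0}\gamma^r\sqrt{24(r+2)}+\sqrt{2K}\,\gamma^{K/2-1}\right).
\end{align*}
The bracket is bounded uniformly in $K$. Thus $G(N_k)^2\le C_b\lambda qN_k^{b-1}$, where $C_b$ depends only on $b$. On the other hand, \eqref{eq:pl} gives $F(N_k)\le12q/N_k$. By \eqref{eq:G3},
\[
(12q/N_k)^{1-b}P_k^{-b}\le1001\,e^{7b}C_b\,\lambda qN_k^{b-1}.
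\]
This says that $\lambda\ge c_b(qP_k)^{-b}=c_bK^b$, which completes the proof of Theorem~\ref{thm:loss}.
\end{proof}

\section{Bandwidth Compression}\label{sec:comp}
We now prove part 2) of Theorem~\ref{thm:region}. The bound $D_k\ge D_k^*$ is the point-to-point converse. For the forward part we need a map from channel inputs to source vectors that nearly fills the source space and is stable under noise of every size. The use of space-filling maps goes back to Shannon \cite{Sha}. Ours is a Gaussian random field on the sphere; such fields have been studied as nonlinear encoders by Fyodorov \cite{Fyo}.

\begin{prop}[Bandwidth compression, forward part]
For $b\le1$ we have $2^{1+b}(D_1^*,\ldots,D_K^*)\in\cD$.
\end{prop}

\begin{proof}
Let $m$ be large, $n:=\lfloor bm\rfloor$, and $\alpha:=(n-3)/m\in(0,1)$. For $r\in[-1,1]$, put
\[
v(r):=1-(1-r^2)^\alpha,\qquad\xi(r):=v(r)^2 .
\]
The function $\xi$ is a power series in $r^2$ with nonnegative coefficients that sum to one. Hence it is convex, and $\xi(\langle x,x'\rangle/n)$ is a covariance on the sphere $|x|^2=n$ in $\R^n$. Let $g$ consist of $m$ independent centered Gaussian fields with this covariance, known to all terminals. Let $X$ be uniform on the sphere and $Z\sim\cN(0,I_m)$, with $g,X,Z$ independent. For $\eta\in(0,1)$, set
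\[
U:=\sqrt{1-\eta}\,g(X)+\sqrt\eta\,Z .
\]

\emph{Covering.} Let $f_g$ be the density of $U$ given $g$, and let $\phi$ be the $\cN(0,I_m)$ density. By Jensen's inequality,
\begin{equation}
\E\,D_{KL}(f_g\|\phi)\le\E\log\E\left[\left.\frac{f_g(U)}{\phi(U)}\right|X,U\right].
\label{eq:KL}
\end{equation}
Form $U'$ from the same $g$ and independent copies $X',Z'$. Put $r:=\langle X,X'\rangle/n$ and $\zeta:=(1-\eta)\xi(r)$. Given $(X,X',U)$, the law of $U'$ is $\cN(\zeta U,(1-\zeta^2)I_m)$. Evaluating its density at $U$ shows that the inner expectation in \eqref{eq:KL} is the average over $r$ of
\[
(1-\zeta^2)^{-m/2}e^{|U|^2\zeta/(1+\zeta)}\le e^{(|U|^2-m)^+/2}\left(\frac{e^{2\zeta/(1+\zeta)}}{1-\zeta^2}\right)^{m/2}.
\]
The last fraction increases with $\zeta$, and $\zeta\le v^2$. Also $e^{2v^2/(1+v^2)}\le(1+v^2)^2\le(1+v)(1+v^2)$. The fraction is therefore at most $1/(1-v)=(1-r^2)^{-\alpha}$, and its power $m/2$ is at most $(1-r^2)^{-(n-3)/2}$. The density of $r$ is at most $\sqrt n\,(1-r^2)^{(n-3)/2}$. Since $U\sim\cN(0,I_m)$ unconditionally, we conclude that
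\[
\E\,D_{KL}(f_g\|\phi)\le\sqrt m+\log(2\sqrt n)=o(m).
\]

\emph{Encoding.} Talagrand's inequality \cite{Tal} states that the squared quadratic Wasserstein distance from a law to $\cN(0,I_m)$ is at most twice its relative entropy. So for each $g$ we can couple $S$ with $U$, in such a way that overall $\E|S-U|^2=o(m)$. The encoder draws $U$ given $S$, draws $X$ given $U$, and transmits $X$. Then $X$ is uniform on the sphere and independent of $g$, and
\begin{equation}
\left(\tfrac1m\E|S-g(X)|^2\right)^{1/2}\le\sqrt{2\eta}+o(1).
\label{eq:cover}
\end{equation}

\emph{Decoding.} A receiver with noise level $N$ and observation $Y$ outputs $\E[g(X)|Y,g]$. Let $\bar X$ be a conditionally independent copy of $X$ given $Y$. Comparison with the best linear estimate of $X$ gives
\[
\E\langle X,\bar X\rangle/n=\E\big|\E[X|Y]\big|^2/n\ge s:=1/(1+N).
\]
Since $\xi$ is convex, and increasing on $[0,1]$,
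\begin{align*}
\frac1m\E\big|g(X)-\E[g(X)|Y,g]\big|^2&=1-\E\,\xi(\langle X,\bar X\rangle/n)\le1-v(s)^2\\
&\le2(1-s^2)^\alpha\le2^{1+\alpha}\left(\frac N{1+N}\right)^\alpha .
\end{align*}
This holds for all $N$ at once. Combine it with \eqref{eq:cover} by the triangle inequality, and let $m\to\infty$ and then $\eta\to0$. Since $\alpha\to b$, the claim follows.
\end{proof}

\section{Concluding Remarks}\label{sec:con}
The distortion region for broadcasting a Gaussian source has been determined, for every bandwidth ratio, to within a factor that does not depend on the number of receivers. The worst-case loss relative to the point-to-point limits is bounded for $b\le1$ and has order $K^b$ for $b>1$.

Several questions remain. We do not know whether the factor $e^{23b}$ can be made independent of $b$; this would probably require separate power allocations for the analog and digital parts of the scheme. The best constant for bandwidth compression is also unknown. Finally, the proof of Lemma~\ref{lem:stam} relies on Gaussian smoothing, and an analogue for other degraded broadcast channels would be of interest.

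\appendix
\section{Proof of Lemma~\ref{lem:gain}}\label{app:gain}
Write $\hat S_N:=g_N(Y_N)$ and $J_N:=\nabla g_N(Y_N)$, and let $\phi_N$ be the $\cN(0,NI_n)$ density. Differentiating $f_N(y)=\E\phi_N(y-X)$ and $f_N(y)g_N(y)=\E[S\phi_N(y-X)]$ gives
\begin{equation}
\rho_N=\frac1N\E[B_N|Y_N],\qquad J_N-\hat S_N\rho_N^T=-\frac1N\E[SB_N^T|Y_N].
\label{eq:tw}
\end{equation}
Hence $J_N=-\frac1N\E[(S-\hat S_N)B_N^T|Y_N]$. The nuclear norm is convex, and $\|uv^T\|_*=|u||v|$. By the Cauchy--Schwarz inequality, $w(N)\le\sqrt{D(N)/N}$. Since $F(N)\le1/N$, this proves \eqref{eq:G1}.

Now let $N'<N$. The chain $(S,B_{N'})\to Y_{N'}\to Y_N$ is Markov, and $\E[B_{N'}|S,B_N]=(N'/N)B_N$. By \eqref{eq:tw}, the conditional expectations given $Y_N$ of $\rho_{N'}$ and $J_{N'}-\hat S_{N'}\rho_{N'}^T$ are therefore $\rho_N$ and $J_N-\hat S_N\rho_N^T$. It follows that
\[
J_N=\E\big[J_{N'}-(\hat S_{N'}-\hat S_N)\rho_{N'}^T\,\big|\,Y_N\big].
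\]
As $\E|\hat S_{N'}-\hat S_N|^2=m(D(N)-D(N'))$, the same argument as before gives
\[
w(N)\le w(N')+\sqrt{(D(N)-D(N'))F(N')}.
\]
Finally, $F(N)\le F(N')$ implies that
\[
\sqrt{D(N)F(N)}\le\sqrt{D(N')F(N')}+\sqrt{(D(N)-D(N'))F(N')}.
\]
Adding the last two inequalities proves \eqref{eq:G2}.

\section{Proof of Lemma~\ref{lem:stam}}\label{app:stam}
For $T>0$, let $V_T:=Y+\sqrt T\,Z$, where $Z\sim\cN(0,I_n)$ is independent of $(Y,Z')$. We shall show that, whenever $x:=TF\le1$,
\begin{equation}
h(V_{8T}|U)-h(V_T|U)\le15n\left(\frac x2+\frac3{20}x^{1/3}\right).
\label{eq:inc}
\end{equation}
Let $\ell(y,u)$ be the logarithm of the joint density of $(V_T,U)$, and define
\[
\Phi(y,u):=\ell(y,u)-\inf_{\theta\in\R^n}\left\{\ell(y+\theta,u)+\frac{|\theta|^2}T\right\}\ge0 .
\]
Steps 1 and 2 bound $\E\Phi(V_T,U)$ from above. Step 3 bounds it from below by the infimum-convolution argument of Bobkov, Gentil and Ledoux \cite{BGL}.

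\emph{Step 1: a Lipschitz test function.} Let $\epsilon:=x^{1/3}/10$, and give $\R^n\times\R^m$ the inner product with norm
\[
\|(y,u)\|^2:=\frac{|y|^2}T+\frac{|u|^2}{\epsilon\delta}.
\]
Up to a constant, $\ell(y,u)+|y|^2/(2T)+|u|^2/(2\delta)$ is the logarithm of a Laplace transform, so it is smooth and convex. Since $\epsilon\le1$, the function $\ell+\frac12\|\cdot\|^2$ is convex as well. For each $z=(y,u)$, the function $v\mapsto\ell(z+v)+\|v\|^2$ is then strongly convex. Let $v(z)=(\theta(z),\omega(z))$ be its minimizer. It is smooth by the implicit function theorem.

In the chosen inner product, the gradient of $\ell+\frac12\|\cdot\|^2$ at $z+v(z)$ equals $z-v(z)$. Gradients of convex functions are monotone. For two points with differences $\Delta z$ and $\Delta v$, this gives
\[
0\le\langle\Delta z-\Delta v,\Delta z+\Delta v\rangle=\|\Delta z\|^2-\|\Delta v\|^2 .
\]
So $v$ is $1$-Lipschitz. From here on, gradients and inner products are Euclidean. We have shown that
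\begin{equation}
\|\partial_u\theta\|_{op}\le\sqrt{T/(\epsilon\delta)}\quad\mbox{everywhere}.
\label{eq:lip}
\end{equation}
The infimum over $\theta$ alone is at least the minimum over $(\theta,\omega)$. Using the convexity of $\ell+\frac12\|\cdot\|^2$ again,
\begin{align}
\Phi(z)&\le\ell(z)-\ell(z+v)-\|v\|^2\le-\langle\nabla_y\ell,\theta\rangle-\langle\nabla_u\ell,\omega\rangle-\frac12\|v\|^2\nonumber\\
&\le-\langle\nabla_y\ell,\theta\rangle-\frac{|\theta|^2}{2T}+\frac{\epsilon\delta}2|\nabla_u\ell|^2,
\label{eq:Phi}
\end{align}
where the gradients are taken at $z$.

\emph{Step 2: integration by parts.} Evaluate \eqref{eq:Phi} at $z=(V_T,U)$. There
\[
\nabla_u\ell=-\E[Z'|V_T,U]/\sqrt\delta,\qquad\nabla_y\ell=-\E[Z|V_T,U]/\sqrt T .
\]
The first identity gives $\E|\nabla_u\ell|^2\le m/\delta$. The second, with Gaussian integration by parts in $Z$, gives
\[
-\E\langle\nabla_y\ell,\theta\rangle=\E\langle Z,\theta\rangle/\sqrt T=\E\,\mathrm{div}_y\theta .
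\]
Next fix $(Z,Z')$, and integrate the vector field $y\mapsto\theta(y+\sqrt TZ,\,g(y)+\sqrt\delta Z')$ by parts against $f$. With $\rho:=-\nabla\log f(Y)$, we get
\[
\E\,\mathrm{div}_y\theta+\E\,\mathrm{tr}\big(\partial_u\theta\,\nabla g(Y)\big)=\E\langle\theta,\rho\rangle .
\]
There is no boundary term: since $\theta$ is Lipschitz, the hypotheses make both $f$ times this field and the divergence of that product integrable. By \eqref{eq:lip}, the trace is at most $\sqrt{T/(\epsilon\delta)}\,\|\nabla g(Y)\|_*$ in absolute value. Also $\langle\theta,\rho\rangle\le|\theta|^2/(2T)+T|\rho|^2/2$. Substituting into \eqref{eq:Phi}, and using $m\le n$ and $w^2/\delta\le F/1000$,
\begin{equation}
\E\Phi(V_T,U)\le\frac{nTF}2+\sqrt{mn}\,w\sqrt{\frac T{\epsilon\delta}}+\frac{\epsilon m}2\le n\left(\frac x2+\frac{x^{1/3}}{10}+\frac{x^{1/3}}{20}\right).
\label{eq:up}
\end{equation}

\emph{Step 3: the entropy increment.} Let $V':=V_T+\sqrt{7T}\,Z''$ with fresh standard Gaussian noise $Z''$, so that $(V',U)$ has the law of $(V_{8T},U)$. Given $(V',U)=(y',u)$, the law of $V_T$ is $e^\psi d\mu$, where $\mu:=\cN(y',7TI_n)$ and
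\[
\psi(y):=\log f_{V_T|U}(y|u)-\log f_{V'|U}(y'|u).
\]
Averaging over all variables gives $\E\psi=h(V_{8T}|U)-h(V_T|U)$.

Fix $(y',u)$ and write $\Phi(y)$ for $\Phi(y,u)$. The functions $\psi$ and $\ell(\cdot,u)$ differ by a constant. With $\lambda:=14/15$, the definition of $\Phi$ therefore gives, for all $y_1,y_2$,
\[
\psi(\lambda y_1+(1-\lambda)y_2)\ge\psi(y_1)-\Phi(y_1)-\frac{|y_1-y_2|^2}{225\,T}.
\]
The density $\varphi$ of $\mu$ satisfies
\[
\varphi(\lambda y_1+(1-\lambda)y_2)=\varphi(y_1)^\lambda\varphi(y_2)^{1-\lambda}\exp\left(\frac{|y_1-y_2|^2}{225\,T}\right),
\]
because $\lambda(1-\lambda)/(14T)=1/(225T)$. The Pr\'ekopa--Leindler inequality, applied to $e^\psi\varphi$, $e^{(\psi-\Phi)/\lambda}\varphi$ and $\varphi$, now yields
\[
\left(\int e^{(\psi-\Phi)/\lambda}d\mu\right)^\lambda\le\int e^\psi d\mu=1 .
\]
By Jensen's inequality, $(\psi-\Phi)/\lambda-\psi$ has nonpositive mean under $e^\psi d\mu$. Averaging over $(V',U)$ gives $\E\psi\le15\,\E\Phi(V_T,U)$. Together with \eqref{eq:up}, this proves \eqref{eq:inc}.

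\emph{Step 4: summing over scales.} Let $T_k:=8^{-k}/F$. We have
\[
h(V_{T_0}|U)\ge h(V_{T_0}|Y,U)=\frac n2\log\frac{2\pi e}F .
\]
Summing \eqref{eq:inc} over $T=T_1,\ldots,T_k$ gives
\[
h(V_{T_k}|U)\ge\frac n2\log\frac{2\pi e}F-15n\left(\frac1{14}+\frac3{20}\right)\ge\frac n2\left(\log\frac{2\pi e}F-7\right).
\]
By de Bruijn's identity, $h(V_{T_k})\le h(Y)+nT_kF/2$. Hence
\[
I(V_{T_k};U)\le\frac n2\left[\log(PF)+7+8^{-k}\right].
\]
As $k\to\infty$, $(V_{T_k},U)$ converges in law to $(Y,U)$. Mutual information is lower semicontinuous under such convergence, and \eqref{eq:stam} follows.

\end{document}
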